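\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Lc}{{\mathcal L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\let\ap=\alpha

\title{Quotients and Nilpotency for Expansive Automorphisms: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shah proved that expansivity of an automorphism of a locally compact group
passes to the quotient by an invariant subgroup that is compact, or closed and
normal, and that a connected locally compact group with an expansive
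automorphism is nilpotent. We prove the first result by a short compactness
argument, which needs no structure theory and applies to every closed invariant
subgroup. We obtain the second directly from the Gleason--Yamabe theorem by
counting dimensions. The compactness argument also yields Shah's structure
theorem and her theorem on distal expansive automorphisms.
\end{abstract}

\section{Introduction}

Throughout, $G$ denotes a locally compact Hausdorff group, $e$ its identity and
$\Aut(G)$ its group of bicontinuous automorphisms. A neighbourhood of $e$ is an
{\it expansive neighbourhood} for $\ap\in\Aut(G)$ if the only full orbit
$\{\ap^j(x)\mid j\in\Z\}$ it contains is $\{e\}$, and $\ap$ is {\it expansive}
if there is such a neighbourhood. A subgroup $H$ is {\it invariant} if
$\ap(H)=H$. If $H$ is also closed, then $\ap$ induces a homeomorphism $\bar\ap$
of the coset space $G/H$. As in \cite{Sh}, we call $\bar\ap$ {\it expansive} if
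some neighbourhood of the point $H$ in $G/H$ contains no full orbit other than
that point.

Lam \cite{La} and Lawton \cite{Ln} showed that a compact connected group with an
expansive automorphism is abelian and finite dimensional. For Lie groups,
expansivity can be read off from the differential (see Bhattacharya \cite{Bh}),
and in the connected case it forces nilpotency by a theorem of Jacobson
\cite{Ja}. Passage to quotient groups was treated by Schmidt \cite{Sc} in the
compact setting and by Gl\"ockner and Raja \cite{GR} for totally disconnected
groups. Shah \cite{Sh} settled both questions for general locally compact
groups: $\bar\ap$ inherits expansivity when $H$ is compact or normal, and a
connected group with an expansive automorphism is nilpotent (Theorems 2.5--2.7
of \cite{Sh}). Her proofs combine the results just mentioned through a series of
reductions, in which the two conclusions are used to prove each other's special
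cases.

Here we prove the two results independently, without assuming any earlier
theorem on expansive automorphisms. The quotient theorem needs only the fact that
a decreasing sequence of nonempty compact sets has a common point, and its proof
has no case distinctions (see Theorem \ref{quotient}). It holds for every closed
invariant subgroup, a generality we have not found in the literature. The idea is
as follows. Suppose that the orbit of a coset $xH$ stays very close to $H$, and
that the orbit of $x$ stays in a fixed neighbourhood $U$ of $e$ during a long
interval of time. After multiplying $x$ by a suitable element of $H$, its orbit
stays in $U^2$ for $2c+1$ further steps, where $c$ is a constant depending only
on $U$ and $\ap$. Passing back from $U^2$ to $U$ costs $c$ steps at each end. So
one step is gained, and this can be repeated indefinitely.

For nilpotency, we record the orbits of $\ap$ in a single Lie quotient of $G$.
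This gives a Lie algebra of sequences, none of which is bounded except zero, and
a dimension count shows that it is finite dimensional (see Theorem \ref{nilp}).
Beyond basic Lie theory, the only outside result used is the Gleason--Yamabe
theorem; we include a proof of Jacobson's theorem.

Several ideas are borrowed. The inclusion (\ref{uniform}) below is the classical
uniformity of expansiveness (see Bryant \cite{Br}). Correcting an element by one
whose backward orbit is small is the mechanism of Willis' tidying procedure
\cite[Lemma 1]{Wi}. In totally disconnected groups, tidy subgroups are used by
Baumgartner and Willis \cite{BW} to lift contraction groups from quotients, and by
Peng \cite{Pe} to trace pseudo-orbits. Our point is that (\ref{uniform}) can take
the place of compact open subgroups. The coding by sequences in a Lie group comes
from Kitchens and Schmidt \cite{KS}, and counting the dimensions of blocks is
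standard for linear systems (see Willems \cite{Ws}).

Finally, $\ap$ is called {\it distal} if $e$ lies in the closure of no orbit
other than $\{e\}$. The two remaining theorems of \cite{Sh} give a subnormal
series for a group with an expansive automorphism, and state that such an
automorphism is distal only if the group is discrete. We deduce both from the
compactness argument, again without structure theory (see Theorems \ref{str} and
\ref{distal}). For the former we follow the plan of \cite{GR}, which is to bound
the number of non-discrete factors in a series.

\section{Quotients and structure of groups with expansive automorphisms}

For $S\subset G$ and $-\infty\le a\le b\le\infty$, put
$$S[a,b]=\{x\in G\mid \ap^j(x)\in S\mbox{ for all integers }j\mbox{ with }
a\le j\le b\}.$$
Then $\ap^k(S[a,b])=S[a-k,b-k]$ for $k\in\Z$. For a closed invariant subgroup
$H$, the map $\bar\ap$ is expansive exactly when $(VH)[-\infty,\infty]=H$ for
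some neighbourhood $V$ of $e$. We use compactness in the following form: if the
intersection of a decreasing sequence of compact sets lies in an open set, then
so do all but finitely many of the sets.

Whenever $\ap$ is expansive, we fix a compact symmetric neighbourhood $U$ of $e$
such that $U^2=UU$ is an expansive neighbourhood, and we write
$U^-=U[-\infty,0]$ and $U^+=U[0,\infty]$. The compact neighbourhoods $U^2[-n,n]$
of $e$ decrease to $\{e\}$. Hence they form a neighbourhood basis at $e$, as do
the sets $U[-n,n]$. In particular,
\begin{equation}\label{closed}
\bigcap_{n\in\N}U[-n,n]H=H\quad\mbox{for every closed subgroup }H,
\end{equation}
and we can fix $c\in\N$ with $U^2[-c,c]\subset U$. Applying the last inclusion
at each point of an orbit, we get
\begin{equation}\label{uniform}
U^2[a,b]\subset U[a+c,b-c]\quad\mbox{whenever }b-a\ge 2c.
\end{equation}

The following theorem contains Theorems 2.5 and 2.7 of \cite{Sh} and Theorem A of
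\cite{GR}.

\begin{theorem}\label{quotient}
Let $G$ be a locally compact group, $\ap\in\Aut(G)$, and $H$ any closed invariant
subgroup. Then $\ap$ is expansive if and only if both $\ap|_H$ and the induced
map $\bar\ap$ on $G/H$ are expansive.
\end{theorem}

\begin{proof}
If $\bar\ap$ and $\ap|_H$ are expansive, then an orbit contained in a small
enough neighbourhood of $e$ lies in $H$, and hence is trivial.

Conversely, let $\ap$ be expansive; then so is $\ap|_H$. By (\ref{closed}), the
compact sets $U[-m,0]\cap\big(U[-m,m]H\big)$ decrease to $U^-\cap H$ as
$m\to\infty$. Since $U[0,2c+1]$ is a neighbourhood of $e$, for every large $m$
the neighbourhood $V=U[-m,m]$ satisfies
\begin{equation}\label{split}
U[-m,0]\cap VH\subset U[0,2c+1]\,(U^-\cap H).
\end{equation}
Fix any such $m$. We claim that
\begin{equation}\label{gain}
\ap^{c+1}\big(U[-n,0]\cap VH\big)\subset U[-n-1,0]H\quad\mbox{for all }n\ge m.
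\end{equation}
Indeed, let $y\in U[-n,0]\cap VH$. By (\ref{split}), $y=zh$ with
$z\in U[0,2c+1]$ and $h\in U^-\cap H$. Also $z=yh^{-1}\in U^2[-n,0]$. Hence, by
(\ref{uniform}),
$$z\in U^2[-n,2c+1]\subset U[-n+c,c+1].$$
Thus $\ap^{c+1}(z)\in U[-n-1,0]$, which proves (\ref{gain}).

Now let $X=(VH)[-\infty,\infty]$. Then $\ap(X)=X=XH$ and
$X\subset VH\subset U[-m,0]H$. Suppose that $X\subset U[-n,0]H$ for some
$n\ge m$. As $XH=X\subset VH$, we have $X\subset(U[-n,0]\cap VH)H$, and
(\ref{gain}) gives $X=\ap^{c+1}(X)\subset U[-n-1,0]H$. By induction,
$X\subset U[-n,0]H$ for all $n\ge m$. Therefore
$$X=\ap^{-n}(X)\subset\ap^{-n}\big(U[-2n,0]\big)H=U[-n,n]H
\quad\mbox{for all }n\ge m,$$
and $X=H$ by (\ref{closed}).
\end{proof}

We turn to connected groups. The next proposition is Jacobson's
\cite[Theorem 2]{Ja}. The proof below uses the twisted conjugation map familiar
from the Lang--Steinberg theorem \cite{St}; we claim no novelty for it.

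\begin{proposition}\label{Lie}
Let $A$ be an automorphism of a finite dimensional real Lie algebra $\G$. If no
power $A^k$, $k\ge1$, fixes a nonzero vector, then $\G$ is nilpotent.
\end{proposition}

\begin{proof}
Let $d=\dim\G$ and take a Lie group with Lie algebra $\G$. For $k\geq 1$, the map
$Y\mapsto\exp(Y)\exp(-A^kY)$ has invertible differential $I-A^k$ at $0$, so its
image is a neighbourhood of the identity. For $g=\exp(Y)\exp(-A^kY)$ we have
$\Ad(g)A^k=e^{\ad Y}A^ke^{-\ad Y}$, whence $\tr(\Ad(g)A^k)=\tr A^k$. By the
Cayley--Hamilton theorem, $I$ is a linear combination of $A,\ldots,A^d$. So
$\tr\Ad(g)=d$ for all $g$ near the identity. Taking $g=\exp(tY)$ and expanding in
$t$, we get $\tr\big((\ad Y)^j\big)=0$ for all $Y\in\G$ and $j\ge1$. Thus every
$\ad Y$ is nilpotent, and Engel's theorem applies.
\end{proof}

The Gleason--Yamabe theorem states that every neighbourhood of the identity in a
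connected locally compact group $G$ contains a compact normal subgroup $N$ such
that $G/N$ is a Lie group (see \cite[\S 4.6]{MZ}).

\begin{theorem}\label{nilp}
If a connected locally compact group $G$ has an expansive automorphism $\ap$,
then $G$ is nilpotent.
\end{theorem}

\begin{proof}
Choose a compact normal subgroup $N\subset U$ such that $L=G/N$ is a Lie group.
Let $\Lc$ be its Lie algebra and $\pi:G\to L$ the projection. Since $\pi$ is a
proper map, for each $n\geq 1$ the connected group
$$L_n=\{(\pi(x),\pi\ap(x),\ldots,\pi\ap^{n-1}(x))\mid x\in G\}$$
is closed in $L^n$. Let $\Lc_n\subset\Lc^n$ be its Lie algebra. Deleting the last
or the first coordinate maps $L_{n+1}$ onto $L_n$, and so gives two surjections
$p,q:\Lc_{n+1}\to\Lc_n$.

Let $\G$ be the set of sequences $(X_j)_{j\in\Z}$ in $\Lc$ such that, for every
$n$, any $n$ consecutive terms form an element of $\Lc_n$. This is a Lie algebra
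under termwise operations, and the shift is an automorphism of it. As $p$ and $q$
are onto, any $X_0\in\Lc=\Lc_1$ can be extended, alternately to the right and to
the left, to an element of $\G$. So $\Lc$ is a quotient of $\G$.

We first show that {\it the only bounded sequence in $\G$ is zero}. Let
$(X_j)\in\G$ be bounded, and let $t$ be so small that $\exp(tX_j)\in\pi(U)$ for
all $j$. The compact sets $\{x\in G\mid\pi\ap^j(x)=\exp(tX_j)\}$, $j\in\Z$, have
the finite intersection property, because
$(\exp(tX_{-n}),\ldots,\exp(tX_n))\in L_{2n+1}$ for every $n$. A common point of
these sets has its orbit in $UN\subset U^2$, so it is $e$. Thus $\exp(tX_j)$ is
the identity for all small $t$, and $X_j=0$ for all $j$.

Next, {\it $\G$ is finite dimensional}. The subspaces
$\{Y\in\Lc\mid(Y,\ldots,Y)\in\Lc_n\}$ of $\Lc$ decrease with $n$, and their
intersection is zero since constant sequences are bounded. So they vanish for all
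$n\ge n_0$, say. For such $n$ the linear map $p-q:\Lc_{n+1}\to\Lc_n$ is
injective, as its kernel consists of constant tuples. Hence
$\dim\Lc_{n+1}\le\dim\Lc_n$, and the surjections $p$ and $q$ are bijective. A
sequence in $\G$ is therefore determined by $n_0$ consecutive terms.

Periodic sequences are bounded, so Proposition \ref{Lie} applies to the shift on
$\G$. Thus $\G$ is nilpotent, and so are $\Lc$ and the connected Lie group $L$.
Some term of the lower central series of $G$ therefore lies in $N\subset U$. This
term is invariant under $\ap$, so it is trivial.
\end{proof}

\begin{remark}
The theorems of Lam and Lawton are recovered along the way. A compact connected
nilpotent group is abelian. Moreover, $G$ is the projective limit of the Lie
groups $G/\bigcap_{|j|\le n}\ap^j(N)\cong L_{2n+1}$, whose dimensions are
eventually constant; that is, $G$ is finite dimensional.
\end{remark}

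This completes the proofs of the two main theorems. For the remaining results of
\cite{Sh} we need two lemmas. Observe that $\ap^{-n}(U^-)$ and $\ap^n(U^+)$ lie in
$U[-n,n]$. Hence, as $n\to\infty$, we have $\ap^{-n}(x)\to e$ for $x\in U^-$ and
$\ap^n(x)\to e$ for $x\in U^+$.

\begin{lemma}\label{open}
Let $\ap\in\Aut(G)$ be expansive. A closed invariant subgroup $H$ containing
$U^-$ and $U^+$ is open.
\end{lemma}

\begin{proof}
Take $m$ so large that the proof of Theorem \ref{quotient} applies, with
$V=U[-m,m]$, to both $\ap$ and $\ap^{-1}$. The compact sets $U[-n,0]$ decrease to
$U^-\subset H$, so $U[-n,0]\subset V[0,c]H$ for some $n\ge m$. Put $Y=U[-n,0]H$.
Then $\ap^j(Y)\subset VH$ for $0\le j\le c$, and $\ap^{c+1}(Y)\subset Y$ by
(\ref{gain}). Thus $(VH)[0,\infty]$ contains $Y$ and is a neighbourhood of $e$.
By symmetry, so is $(VH)[-\infty,0]$. The intersection of these two
neighbourhoods is $(VH)[-\infty,\infty]=H$.
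\end{proof}

\begin{lemma}\label{chain}
Let $\ap\in\Aut(G)$ be expansive. In a chain $G_0\supset\cdots\supset G_n$ of
closed invariant subgroups, the number of $j$ for which $G_j$ is not open in
$G_{j-1}$ has a bound independent of the chain.
\end{lemma}

\begin{proof}
Cover $U$ by finitely many sets $P_1,\ldots,P_r$ with
$P_i^{-1}P_i\subset U[-c-1,c+1]$. For a closed invariant subgroup $H$, let
$\nu(H)$ count how many of the $2r$ sets $P_i\cap U^\pm\cap H$ are nonempty. If
$K\subset H$ is another such subgroup, then $\nu(K)\le\nu(H)$. It suffices to
show that equality forces $K$ to be open in $H$.

Suppose that $\nu(K)=\nu(H)$ and put $B=U^-\cap H$. Each $x\in B$ lies in the
same $P_i$ as some $k\in U^-\cap K$. By (\ref{uniform}),
$$k^{-1}x\in U^2[-\infty,c+1]\cap H\subset U[-\infty,1]\cap H=\ap^{-1}(B).$$
So $B\subset K\ap^{-1}(B)$. By iteration,
$B\subset K\ap^{-n}(B)\subset KU[-n,n]$ for all $n$, and $B\subset K$ since $K$
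is closed. Likewise $U^+\cap H\subset K$. Now apply Lemma \ref{open} to the group
$H$, with $U\cap H$ in place of $U$.
\end{proof}

The next statement is Theorem 2.9 of \cite{Sh}; its totally disconnected case is
Theorem B of \cite{GR}. A topological group is {\it topologically perfect} if it
equals the closure of its commutator subgroup.

\begin{theorem}\label{str}
Let $\ap$ be an expansive automorphism of a locally compact group $G$. There is a
series $G=G_0\supset\cdots\supset G_n=\{e\}$ of closed invariant subgroups, each
normal in its predecessor, such that every factor $Q=G_{j-1}/G_j$ has the
following properties.
\begin{enumerate}
\item Each closed normal subgroup of $Q$ that is invariant under the automorphism
induced by $\ap$ is discrete or open.
\item $Q$ is discrete, abelian or topologically perfect.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{chain}, among the subnormal series of closed invariant subgroups
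there is one with the largest number of non-discrete factors. Refining it does
not lower this number. So the series and all its refinements have property 1,
since a subgroup violating it would split one non-discrete factor into two.

Let $Q$ be a factor of this series. The induced automorphism of $Q$ is expansive
by Theorem \ref{quotient}. Let $Q_1$ be the intersection of all open invariant
normal subgroups of $Q$. Each of these contains every element whose forward or
backward orbit converges to the identity, so $Q_1$ is open by Lemma \ref{open}.
The closure $Q_2$ of the commutator subgroup of $Q_1$ is invariant and normal in
$Q$. By property 1, either it is discrete, or it is open, in which case it equals
$Q_1$ and is topologically perfect. As $Q/Q_1$ is discrete and $Q_1/Q_2$ is
abelian, refining every factor by $Q\supset Q_1\supset Q_2\supset\{e\}$ gives
property 2.
\end{proof}

We close with Theorem 2.10 of \cite{Sh}.

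\begin{theorem}\label{distal}
An automorphism $\ap$ of a locally compact group $G$ is both distal and expansive
exactly when $G$ is discrete.
\end{theorem}

\begin{proof}
On a discrete group every automorphism has both properties. If $\ap$ has both,
then $U^-=U^+=\{e\}$ by the observation preceding Lemma \ref{open}, and that
lemma shows that $\{e\}$ is open.
\end{proof}

\end{document}
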